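# Overtaking by a very large solitary wave in a viscous fluid conduit: two new interaction types and loss of the leading wave

Claude

*Autonomous unpublished manuscript*

## Abstract

Overtaking interactions of solitary waves in viscous fluid conduits have been found, numerically and experimentally, to be nearly elastic and to fall into the three categories identified by Lax for the Korteweg–de Vries equation. Here the interaction problem for the conduit equation is solved, with proof, for a leading wave of arbitrary amplitude and a trailing wave whose amplitude tends to infinity. The solution is given explicitly throughout the interaction, together with an error bound. It follows none of Lax's three sequences of shapes. Two new types occur, selected by a single number computed from the leading wave. The interaction is strongly inelastic: the trailing wave recovers its height, while the leading wave is replaced by a pure depression with too little energy to rebuild it.

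## 1. Introduction

When a solitary wave overtakes a slower one, the result is usually close to the Korteweg–de Vries (KdV) two-soliton solution, in which both waves survive. Lax (1968) showed that KdV interactions are bimodal, mixed or unimodal, according to how the number of crests changes in time. The same categories appear for water waves (Craig et al. 2006), the Serre equations (Dutykh, Hoefer & Mitsotakis 2018) and the Schamel equation (Flamarion, Pelinovsky & Didenkulova 2023), although their boundaries move. Rigorous descriptions of collisions in nonintegrable equations, such as those of Martel & Merle (2011) and Martel, Merle & Mizumachi (2010), concern perturbative regimes in which both waves survive and the defect is small. Destruction of a small wave by a large one has been seen in simulations of the Ostrovsky equation (Fariello, Soares & Stepanyants 2026).

The conduit equation is a natural test of this picture, because its derivation does not assume small amplitude (Lowman & Hoefer 2013). Lowman, Hoefer & El (2014), hereafter LHE, classified its overtaking interactions by simulation and experiment for amplitudes up to about 15. They found only Lax's categories and very little radiation, in agreement with Helfrich & Whitehead (1990). They described the waves as "physical solitons" and suggested that the categories might be universal among equations that reduce to KdV. To our knowledge, no analytical classification of strongly nonlinear conduit interactions has been given.

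In this work we give one for every leading amplitude $a_{\rm lead}$, in the limit of large trailing amplitude $a_{\rm trail}$. There are three results.

1. A very large solitary wave acts on any localized disturbance through an explicit nonlinear scattering map (Theorem 1).
2. When the disturbance is a solitary wave, the number of humps follows the sequence $2\to1\to2\to1$ or $2\to1$. The profile is never unimodal at the peak of the interaction (Theorem 2).
3. The leading wave emerges as a depression of strictly smaller energy (Theorem 3).

Thus neither Lax's classification nor near-elasticity holds over the whole phase diagram. The amplitudes involved are larger than those studied by LHE, so there is no conflict with their data.

Section 2 collects the properties of the equation that we need and formulates the problem. Section 3 contains the results and their proofs, and §4 discusses their scope.

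## 2. Theoretical foundations

We first write the conduit equation as an evolution equation for a Schrödinger potential. We then show how to recover a profile from its potential, and specify the initial data.

### 2.1. The conduit equation and its solitary waves

The cross-sectional area $A(z,t)$ and volumetric flux $Q$ satisfy

$$A_t+Q_z=0,\qquad Q=A^2\{1-(A_t/A)_z\}.\tag{2.1}$$

Put

$$u=\ln A,\qquad w=u_z,\qquad V=\frac{1+A_{zz}}{A}=w_z+w^2+\frac1A .$$

The potential of another profile $B$ is denoted by $V_B$. Dividing (2.1) by $A^2$, we obtain

$$V_t=2w,\qquad -A_{zz}+VA=1,\qquad w_t=1-Q/A^2 .\tag{2.2}$$

Up to an exact derivative, the first relation is the known second conservation law (Barcilon & Richter 1986; Harris 1996; Maiden & Hoefer 2016). Related forms are used by Gavrilyuk, Nkonga & Shyue (2024). Together with conservation of mass, it shows that the energy

$$\mathcal E[A]=\int(w^2+A+A^{-1}-2)\,dz=\int(V-1)\,dz+\int(A-1)\,dz\tag{2.3}$$

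is conserved.

Data with $A-1\in H^1$ and $\inf A>0$ give a unique global solution, with $A-1$ of class $C^1$ in time with values in $H^1$, and with $A$ bounded above and away from zero (Simpson, Spiegelman & Weinstein 2007). This holds in both time directions, by the symmetry $(z,t)\to(-z,-t)$. Higher Sobolev regularity persists, by the first two relations in (2.2).

A solitary wave $\Sigma(x)$, $x=z-ct$, is even and decreases to 1 as $|x|\to\infty$. By (2.2), its potential is $V_\Sigma=1-2v/c$, where $v=\ln\Sigma$. Integrating once gives

$$v'^2=(1-e^{-v})^2-\frac{2v-1+e^{-2v}}{c},\qquad c=\frac{2A_s^2\ln A_s-A_s^2+1}{(A_s-1)^2},\tag{2.4}$$

where $A_s=\Sigma(0)$. Large waves are known to be nearly Gaussian (Olson & Christensen 1986). We need this in the following form.

**Lemma 1.** *As $c\to\infty$, $v=(c^2-x^2)_+/2c+O(1)$ uniformly. Moreover,*

$$|v'+x/c|\le2e^{-(c-|x|)/2}\quad(|x|\le c),\qquad \Sigma-1\le Ce^{-(|x|-c)/2}\quad(|x|\ge c).$$

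*Proof.* By (2.4), $v(0)=(c+1)/2+o(1)$ and $-1/c\le v''\le-1/c+e^{-v}$. The lower bound gives $v\ge(c^2-x^2)/2c\ge(c-|x|)/2$ for $|x|\le c$. Insert this in the upper bound and integrate twice. This gives the estimate of $v'$, and $v\le(c^2-x^2)/2c+5$ for $|x|\le c$. For $x\ge c$ we then have $v\le5$, and (2.4) gives $-v'\ge(1-e^{-v})/2$ for large $c$. Equivalently, $\Sigma'\le-(\Sigma-1)/2$. ∎

### 2.2. Analytical methods

Fix $\mu\in(0,1)$. Call a positive profile $B$ *localized* if $B-1\in H^4$ and

$$|B-1|+|B'|+|B''|\le Ce^{-\mu|z|}.$$

Each solitary wave is localized for small enough $\mu$.

Localization persists, uniformly on bounded time intervals. Indeed, $(1-\partial_z^2)(B-1)=-(V_B-1)B$ gives $|B-1|+|B_z|\le Ce^{-|z|}*|V_B-1|$. It then suffices to apply Gronwall's inequality to (2.2) with the weights $\min(e^{\mu|z|},m)$ and let $m\to\infty$. In particular,

$$\partial_tV_B=O(e^{-\mu|z|}).\tag{2.5}$$

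Let $\psi$ be the Jost solution of $\psi''=V_B\psi$ with $\psi\sim e^{-z}$ as $z\to+\infty$. From (2.2),

$$B\psi'-B'\psi=-\int_z^\infty\psi\,ds.\tag{2.6}$$

Hence $\psi$ is positive and $\psi'/\psi<B'/B$. It cannot decay at $-\infty$, so it grows there like $e^{-z}$. Define

$$\omega=1+\frac{\psi'}{\psi},\qquad\Omega(z)=\int_{-\infty}^z\omega\,ds,\qquad\Delta=\Omega(\infty).\tag{2.7}$$

Then $V_B=\omega'+(1-\omega)^2$. Standard Jost theory gives $\omega=O(e^{-\mu|z|})$. For a localized solution, this bound and the constants in the next lemma are uniform on bounded time intervals, by continuous dependence on the potential.

**Lemma 2.** *Let $B$ be localized, let $A>0$ and $A_z$ be bounded on $[x,\infty)$, and put $E=\sup_{z\ge x}|V-V_B|$. If $E$ is small, then on $z\ge x$*

$$A=B+\alpha\varphi+O(E),\qquad A_z=B_z+\alpha\varphi_z+O(E),\qquad \varphi_z/\varphi=\omega-1+O(E).$$

*Here $\alpha=A(x)-B(x)$, and $\varphi$ is the decaying solution of $\varphi_{zz}=V\varphi$ with $\varphi(x)=1$. The constants and the smallness condition depend only on $B$. The mirror statement holds on $(-\infty,x]$.*

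*Proof.* Seek $r=\varphi_z/\varphi$ in the form $\omega-1+\rho$. The Riccati equation $r'+r^2=V$ follows from

$$\rho(z)=-\int_z^\infty\frac{\psi(s)^2}{\psi(z)^2}\,(V-V_B-\rho^2)(s)\,ds .$$

The kernel is at most $Ce^{-2(s-z)}$, so a contraction argument gives $\rho=O(E)$. Consequently

$$\varphi(s)/\varphi(z)\le Ce^{-(s-z)/2}\qquad(s\ge z\ge x).\tag{2.8}$$

Let $h=A-B$ and $j=h'-rh$. Then $j'+rj=(V-V_B)B$. Since $j$ is bounded, integration from $+\infty$ using (2.8) gives $j=O(E)$. Integrating $h'-rh=j$ from $x$ gives $h=\alpha\varphi+O(E)$, and hence $h'=\alpha\varphi'+O(E)$. ∎

### 2.3. Set-up of the interaction

Let $B(z,t)$ be a fixed localized solution. The main example is the leading solitary wave $B=S(z-c_{\rm lead}t)$, with $S(0)=1+a_{\rm lead}$. From now on, $\psi$, $\omega$, $\Omega$ and $\Delta$ refer to $B(\cdot,0)$.

Let $\Sigma$ be the trailing wave, with height $A_s=1+a_{\rm trail}$ and speed $c=2\ln A_s-1+o(1)$. Fix $T>2$. As in LHE, the initial state is a superposition of separated waves:

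$$A(z,t_0)=\Sigma\big(z-c(t_0-1)\big)+B(z,t_0)-1,\qquad -T\le t_0\le-c^{-1/2}.\tag{2.9}$$

The gap between the waves may thus be anywhere from $\sqrt c$ to $Tc$. We write

$$y=t-z/c,\qquad U=\tfrac12c\,[\,y(2-y)\,]_+,\qquad \eta=\frac{\ln c}{c}.$$

By Lemma 1, the logarithm of the undisturbed trailing wave is $U+O(1)$. Its front, crest and rear pass $z=0$ at $t=0$, 1 and 2.

The outgoing wave is built from

$$f(z)=\int_0^\infty e^{-s-\Omega(z)+\Omega(z-s)}\,ds,\qquad D_0(z)=\int_0^\infty e^{-s-\Omega(z+s)+\Omega(z)}f(z+s)\,ds.\tag{2.10}$$

These functions satisfy $f'+(1+\omega)f=1$ and $-D_0'+(1+\omega)D_0=f$. Hence $D_0$ is localized, and its potential is $\omega'+(1+\omega)^2$. That is,

$$V_{D_0}=V_B(\cdot,0)+4\omega .\tag{2.11}$$

Let $D(z,t)$ be the solution of (2.1) with $D(\cdot,2)=D_0$.

## 3. Overtaking interactions with a very large solitary wave

We first determine the solution, then classify its shape, and finally examine the wave left behind. The mechanism is simple. Inside the large wave $Q\ll A^2$, so $w_t\approx1$. Each point spends approximately two units of time there, and its slope changes from $\omega-1$ to $\omega+1$. This produces (2.11).

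### 3.1. The solution during the interaction

**Theorem 1.** *Let $A$ solve (2.1) with data (2.9). There is an $R_0$ such that, for each fixed $R\ge R_0$ and $\ell=R\ln c$, the following hold as $c\to\infty$, uniformly in $z$, $t_0$ and $t\in[t_0,T]$:*

$$V=O(\eta)+\begin{cases}V_B(z,t),&y\le0,\\ V_B(z,0)+2y\,\omega(z)-y(2-y),&0\le y\le2,\\ V_D(z,t),&y\ge2,\end{cases}\tag{3.1}$$

$$u=U+O(\ln c),\tag{3.2}$$

$$w=y-1+\omega(z)+O(\eta)\quad\text{for }c(t-2)+\ell\le z\le ct-\ell,\tag{3.3}$$

$$A=B+O(\eta)\ \text{ for }z\ge ct+\ell,\qquad A=D+O(\eta)\ \text{ for }z\le c(t-2)-\ell.\tag{3.4}$$

*Furthermore, let $\Phi$ be the standard normal distribution function, $\xi=\sqrt c\,(t-1)$ and $N(\xi)=1+(e^\Delta-1)\Phi(\xi)$. Then*

$$\frac{A}{A_s}=\frac1{N(\xi)}\exp\Big\{\Omega(z)-\frac{(z-c(t-1))^2}{2c}\Big\}+O\Big(\frac{\ln c}{\sqrt c}\Big).\tag{3.5}$$

*Proof.* For a constant $K\ge1$ to be chosen, put

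$$b(t)=Ke^{K(t-t_0)}\ln c,\qquad z_+=ct-12b,\qquad z_-=c(t-2)+12b .$$

Until $K$ is fixed in Step 5, all constants depend only on $B$ and $T$, and $c$ is taken large depending on $K$. In particular, $c/2\le\dot z_\pm\le2c$.

We call $z\ge z_+$ the *front*, $z_-\le z\le z_+$ the *core*, and $z\le z_-$ the *wake*. Points pass through these regions in that order. In the core, $U\ge6b$.

*Step 0: initial data and slope.* At $t=t_0$,

$$V-V_\Sigma-V_B+1=-\frac{(V_\Sigma-1)(B-1)+(V_B-1)(\Sigma-1)}{A}.$$

The right-hand side is $O(1/c)$. For the first term, use $A\ge\Sigma/C$ and $|V_\Sigma-1|=(2/c)\ln\Sigma$. In the second, $V_B-1$ is exponentially small in $\sqrt c$ for $z\le ct_0/2$, and $\Sigma-1$ is so for $z\ge ct_0/2$. Lemma 1 now gives, at $t=t_0$,

$$u=U+O(1),\qquad V=V_B-2U/c+O(1/c),\qquad w=y-1+O(1/c)\ \text{ in the core}.\tag{3.6}$$

At an extremum of $w$ we have $w^2=V-1/A$, so $|w|\le(\sup V)^{1/2}$. Since $V_t=2w$, the quantity $(\sup V)^{1/2}$ grows at most at unit rate. Thus $|w|\le C$ for $t_0\le t\le T$.

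We now assume that

$$|u-U|\le b(t)\quad\text{on }\mathbb R\times[t_0,t_1],\tag{3.7}$$

which holds for $t_1$ near $t_0$. We shall improve $b$ to $b/2$, so that (3.7) extends to $t_1=T$ by continuity.

*Step 1: the flux.* Fix $t$ and let $P=u_t$. Equation (2.1) reads

$$P=-2A_z(1-P_z)+AP_{zz}.$$

Choose a smooth $\theta(z)$ with $0\le\theta\le2c+2$ and $|\theta'|+|\theta''|\le C$, such that $\theta'=1$ on $[c(t-2),ct]$ and $\theta'=0$ outside a unit neighbourhood of this interval. At a maximum of $P-\theta$,

$$P\le-2A_z(1-\theta')+A\theta'',$$

and the reverse inequality holds at a minimum. The right-hand side vanishes where $U>0$, and is $O(e^b)$ elsewhere by (3.7). Since $P\to0$ at infinity and $c\le e^b$, it follows that $|P|\le Ce^b$.

By the mean value theorem, $|P_z|\le Ce^b$ at some point of $[ct,ct+1]$. At that point $|Q|=A^2|1-P_z|\le Ce^{3b}$. The same is true at a point of $[c(t-2)-1,c(t-2)]$. Integrate $Q_z=-AP$ from these points towards $c(t-1)$, along which $U$ increases. This gives $|Q|\le Ce^{3b+U}$ for $0\le y\le2$. In the core, therefore,

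$$|w_t-1|=|Q|/A^2\le Ce^{5b-U}\le C/c.\tag{3.8}$$

Since $U\le12b$ at $z_\pm$, the core mass $M=\int_{z_-}^{z_+}A\,dz$ satisfies

$$|\dot M|\le Ce^{15b}.\tag{3.9}$$

This is bounded by a power of $c$, whereas $M(t_0)$ is of order $\sqrt c\,e^{c/2}$.

*Step 2: the front.* Let $E(t)=\sup_{z\ge z_+}|V-V_B|$. By (3.6), $E(t_0)\le Cb(t_0)/c$. While $E$ is small, apply Lemma 2 at $x=z_+$. Since $e^{5b}\le A(z_+)\le e^{13b}$, we have $0<\alpha\le e^{13b}$. Hence $A\ge1/C$ in the front, and

$$|w-B_z/B|\le CE+C\min\{1,\,e^{13b-(z-z_+)/2}\}.$$

For fixed $z\ge z_+(t)$, the time integral of the last term over $[t_0,t]$ is at most $Cb(t)/c$, because $\dot z_+\ge c/2$. Using $(V-V_B)_t=2(w-B_z/B)$, we obtain

$$E(t)\le Cb(t)/c+C\int_{t_0}^tE\,ds .$$

Gronwall's inequality gives $E(t)\le Cb(t)/c$. In particular, $E$ remains small.

*Step 3: the core.* Suppose that the point $z$ enters the core at time $s$, so that $z=z_+(s)$. At that time $y=12b(s)/c$ and $|s|\le(|z|+12b(s))/c$. By Step 2 and (2.5),

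$$V(z,s)=V_B(z,0)+O(b(s)/c).$$

Let $\omega_s$ be the function (2.7) formed from $B(\cdot,s)$. Since $A(z,s)\ge e^{5b}$, Lemma 2 gives $w(z,s)=\omega_s(z)-1+O(b(s)/c)$.

We may replace $\omega_s$ by $\omega$ here. If $|z|\ge\mu^{-1}\ln c$, both are $O(1/c)$. Otherwise $|s|\le Cb(s)/c$, and Lemma 2, applied to $B(\cdot,s)$ and $B(\cdot,0)$, gives $\omega_s-\omega=O(|s|)$.

Integrating (3.8), and then $V_t=2w$, we find that while $z$ is in the core

$$\begin{aligned}w&=y-1+\omega(z)+O(b(s)/c),\\ V&=V_B(z,0)+2y\,\omega(z)-y(2-y)+O(b(s)/c).\end{aligned}\tag{3.10}$$

For points already in the core at $t_0$, the same formulae hold with error $O(1/c)$. This follows from (3.6) and (3.8), since such points have $z\le-\sqrt c$.

The integral across the core of the absolute error in $w$ is therefore at most

$$C+C\int_{t_0}^tb(s)\,ds\le C\beta,\qquad \beta:=1+b(t)/K .$$

Since $U_z=y-1$ and $\Omega$ is bounded, $u=U+\gamma(t)+O(\beta)$ in the core for some $\gamma(t)$. By (3.9), $M$ remains comparable to $\int_{z_-}^{z_+}e^U dz$. This forces $\gamma=O(\beta)$, so

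$$u=U+O(\beta)\quad\text{in the core}.\tag{3.11}$$

*Step 4: the wake.* Suppose that $z$ leaves the core at time $s$. Then $y=2-12b(s)/c$ and $|s-2|\le(|z|+12b(s))/c$. By (3.10), (2.11) and (2.5) for $D$,

$$V(z,s)=V_{D_0}(z)+O(b(s)/c)=V_D(z,s)+O(b(s)/c).$$

Points initially in the wake have $z\le-c$, so (3.6) gives $V-V_D=O(b(t_0)/c)$ there.

Now repeat Step 2 with $D$ in place of $B$, using the mirror form of Lemma 2 at $x=z_-$. For each $z$, start the time integration at its exit time, or at $t_0$ if it is initially in the wake. The distance $z_--z$ increases at rate at least $c/2$, so the same estimates give

$$\sup_{z\le z_-}|V-V_D|\le Cb(t)/c .$$

*Step 5: closing the estimate.* In the front, $A=B+\alpha\varphi+O(b/c)$. By (3.11), $\ln\alpha=12b+O(\beta)$. Since $\omega$ is integrable at each time,

$$\ln(\alpha\varphi)=ct-z+O(\beta)+O\big(b\,(z-z_+)/c\big).$$

The last term is $o(1)$ for $z-z_+\le24b$. For larger $z$ the whole expression is at most $C\beta$. Also, $B+O(b/c)$ lies between two positive constants. Hence

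$$u=(ct-z)_++O(\beta)=U+O(\beta)$$

in the front. The wake is treated in the same way.

We have shown that $|u-U|\le C_1(1+b/K)$ on all of $\mathbb R$, with $C_1$ independent of $K$. Choose $K=\max(1,4C_1)$. Then $|u-U|\le b/2$ for large $c$, and (3.7) holds up to time $T$.

With $K$ fixed, $b=O(\ln c)$. Steps 2–4 give (3.1)–(3.3), where (2.5) is used in the two thin layers between $z_\pm$ and the lines $y=0,2$. Lemma 2 and (2.8) give (3.4) as soon as $\ell\ge30\,b(T)$.

*Step 6: the Gaussian profile.* Put $x=(z-c(t-1))/\sqrt c$. Integrating (3.10) from $x=0$ gives, in the core,

$$A=G(t)\exp\{\Omega(z)-x^2/2+O(|x|\ln c/\sqrt c)\}$$

for some $G(t)>0$. The function $e^\Omega$ differs by an integrable function from the step equal to 1 for $z<0$ and $e^\Delta$ for $z>0$. Therefore

$$M=G\sqrt{2\pi c}\,\{N(\xi)+O(\ln c/\sqrt c)\}.$$

At $t_0$ we have $GN=A_s(1+O(1/c))$. By (3.9), $GN=A_s(1+O(\ln c/\sqrt c))$ at all times. Outside the core, $A/A_s$ and the Gaussian are both exponentially small in $c$. This proves (3.5). ∎

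By (3.5), the trailing wave regains its height to relative accuracy $O(\ln c/\sqrt c)$. For the rest of §3, $B$ is the solitary wave $S(z-c_{\rm lead}t)$.

### 3.2. Classification of interactions: KdV

Lax's categories are sequences for the number of crests of the KdV two-soliton solution:

| Category | $a_{\rm trail}/a_{\rm lead}$ | Number of crests |
|---|---|---|
| bimodal | below $(3+\sqrt5)/2$ | $2$ |
| mixed | between $(3+\sqrt5)/2$ and $3$ | $2\to1\to2\to1\to2$ |
| unimodal | above $3$ | $2\to1\to2$ |

Each sequence is symmetric about the time of peak interaction. Following LHE, we define this time $t_i$ as a minimizer of $\max_zA(z,t)$ over the time interval considered.

In a nonintegrable equation, arbitrarily weak radiation can create local maxima, so crests must be counted at a finite resolution $\delta>0$. Put $u^+=\max(u,0)$. The *number of humps* $n(t)$ is the largest $n$ for which there are points $z_0<z_1<\dots<z_{2n}$ with

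$$u^+(z_{2j-1})\ge\delta+\max\{u^+(z_{2j-2}),\,u^+(z_{2j})\},\qquad j=1,\dots,n .$$

### 3.3. Classification of interactions: conduit equation

The type of interaction is decided by

$$\omega_*=\max_z\omega(z),$$

which depends only on $a_{\rm lead}$.

**Lemma 3.**

*(i) The function $\omega$ is positive, increases to its maximum, and then decreases.*

*(ii) For each $\alpha>0$, the set where $(S+\alpha\psi)'>0$ is an interval or is empty.*

*(iii) We have $\omega_*<1$ for $a_{\rm lead}\le6$, and $\omega_*>1$ for all sufficiently large $a_{\rm lead}$.*

*Proof.* The potential $V_S=1-(2/c_{\rm lead})\ln S$ is less than 1, and $V_S'$ has the sign of $z$.

(i) The function $e^{-z}(\psi'+\psi)$ has derivative $e^{-z}(V_S-1)\psi<0$ and vanishes at $+\infty$. Hence $\omega>0$. Next, $(\psi^2\omega')'=\psi^2V_S'$ and $\psi^2\omega'\to0$ at $+\infty$. Thus $\psi^2\omega'$ is negative for $z\ge0$ and strictly decreasing for $z<0$. Since $\omega$ vanishes at both infinities, $\omega'$ changes sign exactly once.

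(ii) Let $h=(S+\alpha\psi)'$. For $z\ge0$, (2.6) gives $\psi'/\psi<S'/S\le0$, so $h<0$. For $z<0$,

$$\big(\psi^2(h/\psi)'\big)'=\psi V_S'\,(S+\alpha\psi)<0 .$$

Thus $h/\psi$ has no local minimum on $z<0$, and its positivity set is connected.

(iii) Let $H=1+a_{\rm lead}$. By (2.4), $V_S>0$ everywhere exactly when

$$k(H)=2(2H-1)\ln H-H^2+1>0 .$$

Now $k(1)=k'(1)=0$, and $k''=4/H+2/H^2-2$ changes sign once, from positive to negative. Hence $k$ first increases and then decreases. Since $k(7)=26\ln7-48>0$, we have $k>0$ on $(1,7]$. In that range $\psi$ is strictly convex and decays at $+\infty$, so $\psi'<0$ and $\omega_*<1$.

Now let $c_{\rm lead}$ be large and suppose that $\omega_*\le1$, so that $\psi'\le0$. By Lemma 1, $V_S\ge1/4$ for $z\ge c_{\rm lead}$, and $\psi$ decays there at rate at least $1/2$. Equation (2.6) then gives

$$S'(z)\le\int_z^\infty\frac{\psi(s)}{\psi(z)}\,ds\le2c_{\rm lead}+2\qquad(-c_{\rm lead}\le z\le0).$$

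Since $S(-c_{\rm lead})=O(1)$, this implies $S(0)=O(c_{\rm lead}^2)$. That contradicts $S(0)\ge e^{c_{\rm lead}/2}$. ∎

**Theorem 2.** *Fix $a_{\rm lead}>0$ and $0<\varepsilon<\omega_*$. For every sufficiently small $\delta>0$, the following hold once $a_{\rm trail}$ is large enough. First, $n(t)\le2$ on $[t_0,2]$.*

*(a) If $\omega_*\le1$, then*

$$n(t)=\begin{cases}2,&t_0\le t\le-c^{-1/2},\\1,&c^{-1/2}\le t\le1-\omega_*,\\2,&1-\omega_*+\varepsilon\le t\le1-\varepsilon c^{-1/2},\\1,&1\le t\le2.\end{cases}$$

*The second interval is empty in the borderline case $\omega_*=1$.*

*(b) If $\omega_*>1$, then $n(t)=2$ for $t_0\le t\le1-\varepsilon c^{-1/2}$, and $n(t)=1$ for $1\le t\le2$.*

*(c) In all cases, as $a_{\rm trail}\to\infty$,*

$$t_i=1-\sqrt{2\Delta/c}+o(c^{-1/2}).$$

*At $t_i$ there are two crests, each of height asymptotic to $A_s/N(-\sqrt{2\Delta})$. The trough between them is lower by the factor $e^{-\Delta}+o(1)$. At $t=1$ the height overshoots its initial value:*

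$$\max_zA(z,1)/A_s\to2/(1+e^{-\Delta})>1 .$$

*Proof.* Take $R\ge\max(R_0,1/\mu)$ and $t\le2$. Label an interval $+$ if $u^+(z')\ge u^+(z)-o(1)$ for all $z<z'$ in it, uniformly as $c\to\infty$. Define the label $-$ in the same way for decrease. If the line splits into intervals with pattern $+-$, then $n=1$ for large $c$. The pattern $+-+-$ gives $n\le2$.

*Behind the large wave.* On $z\le c(t-2)+\ell$, (3.1) and (2.5) give $V=V_{D_0}+O(\eta)$. The solution of $\chi''=V_{D_0}\chi$ that decays at $-\infty$ is $\chi=e^{z+\Omega}$. The mirror form of Lemma 2 therefore gives

$$A_z-(1+\omega)A=-f+O\big(\eta(1+A)\big).$$

Since $\omega>0$, (2.10) shows that $f<1$. Hence $A_z>0$ wherever $A\ge1+C\eta$, and this interval is $+$.

*Inside the large wave.* On the interval in (3.3), $w=\tilde w+O(\eta)$, where

$$\tilde w=t-1+\omega(z)\quad(|z|\le\ell),\qquad \tilde w=t-1-z/c\quad(|z|>\ell).$$

The signs of $w$ and $\tilde w$ can differ only on a set of length $O(\ln c)$, on which $w=O(\eta)$. Such a set changes $u$ by $o(1)$. We may therefore assign labels by the sign of $\tilde w$.

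*Times $t\le2\ell/c$.* Put $x=\min(ct,0)-\ell$. To the left of $x$ the pattern is $+-$. On $z\ge x$ we have $y\le3\ell/c$, so $V=V_B+O(\eta)$.

Apply Lemma 2. By (3.2), $\alpha$ is bounded by a power of $c$, so the term $\alpha\varphi$ matters only for $z-x=O(\ln c)$. Hence, for some $\alpha'>0$,

$$A=\big(1+O(\eta\ln c)\big)\,(S+\alpha'\psi)(z-c_{\rm lead}t)\qquad(z\ge x).\tag{3.12}$$

Lemma 3(ii) gives $n\le2$. For $t\le-c^{-1/2}$, (3.4) shows that the leading wave is present as a separate hump, so $n=2$.

If $\omega_*>1$, then (2.6) gives $(\ln(S+\alpha'\psi))'\ge\omega-1$. By (3.12), $u$ rises by at least $\int(\omega-1)_+dz-o(1)$ across an interval ahead of the main crest. On that interval $u=O(\ln c)$, far below the main crest. Thus $n=2$ for all $t\le2\ell/c$.

*Times $2\ell/c\le t\le2$.* On $z\ge ct-\ell$ we have $V=1+O(\eta)$. Lemma 2 with the uniform state as reference shows that this interval is $-$. By Lemma 3(i), the full pattern is at most $+-+-$. It is $+-$ when $t\le1-\omega_*$ and when $t\ge1$.

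In the remaining time ranges of (a) and (b), $t-1+\omega$ exceeds a fixed positive number on a fixed interval. By (3.3), $u$ rises by a fixed positive amount across that interval. Between $z=c(t-1)$ and $z=-\ell$, it falls by

$$L^2/2c+O(\eta L)\ge\varepsilon^2/4,\qquad L=c(1-t)-\ell .$$

Thus $n=2$ for small $\delta$. This proves (a) and (b).

*Peak of the interaction.* The function $\Omega$ increases from 0 to $\Delta$ over a distance $O(1)$. By (3.5), $\max_zA/A_s=m(\xi)+o(1)$ uniformly in time, where

$$m(\xi)=\frac{\max\{1,e^{\Delta-\xi^2/2}\}}{N(\xi)}\quad(\xi\le0),\qquad m(\xi)=\frac{e^\Delta}{N(\xi)}\quad(\xi\ge0).$$

Put $\xi_i=-\sqrt{2\Delta}$. On $(-\infty,\xi_i]$, $m$ decreases strictly from 1. On $[0,\infty)$, $m>1$. On $(\xi_i,0)$, $m'$ has the sign of $-\xi N-N'$, whose derivative is $-N<0$. So $m$ has no local minimum in that interval, and $\xi_i$ is its unique global minimizer. This gives $t_i$. Evaluating (3.5) at $\xi_i$ and at 0 gives the heights. ∎

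We call the sequence $2\to1\to2\to1$ *truncated mixed* and the sequence $2\to1$ *truncated bimodal*. By Lemma 3(iii), the first occurs for every $a_{\rm lead}\le6$ and the second for every large $a_{\rm lead}$. Neither is symmetric in time, and neither ends with the emission of a second hump.

The test used by LHE examines the crests near $t_i$. It would record the first type as mixed, while the second meets none of its three criteria. Part (c) also shows that the unimodal region of their phase diagram is bounded along every line of fixed $a_{\rm lead}$. For example, the unimodal behaviour they found at $(a_{\rm lead},a_{\rm trail})=(1,8)$ must end as $a_{\rm trail}$ increases.

### 3.4. The wave emitted by the interaction

By (3.4), the wave left behind the trailing wave is $D$, up to $O(\eta)$, on every bounded time interval.

**Theorem 3.** *For every $a_{\rm lead}>0$:*

*(i) The emitted wave is a pure depression: $0<D(z,2)<1$ for all $z$.*

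*(ii) Its energy satisfies $\mathcal E[D]<\mathcal E[S]$. Consequently, no sequence of translates $D(\cdot+z_n,t_n)$ converges locally uniformly to $S$.*

*(iii) For all $z$ and $t$, $D\le(2+\Delta/2)^2$. This bound is $O(\ln^2a_{\rm lead})$ as $a_{\rm lead}\to\infty$.*

*Proof.* Part (i) follows from (2.10), since $\Omega$ is strictly increasing.

For (ii), put

$$g(z)=\int_z^\infty\frac{\psi(s)}{\psi(z)}\,ds=\int_0^\infty e^{-s+\Omega(z+s)-\Omega(z)}\,ds .$$

Then $g'=(1-\omega)g-1$, and (2.6) gives $g=S'+(1-\omega)S$. These relations and the corresponding ones for $f$ imply

$$g^2=S+(gS)',\qquad f^2=D_0-(fD_0)'.$$

Using (2.3) and (2.11), we find

$$\mathcal E[S]=\int(\omega^2-2\omega+g^2-1)\,dz,\qquad \mathcal E[D]=\int(\omega^2+2\omega+f^2-1)\,dz .$$

Let $\langle\cdot\rangle$ denote the average over $s,s'>0$ with weight $e^{-s-s'}$, and define

$$X_\pm=\pm\{\Omega(z\pm s)+\Omega(z\pm s')-2\Omega(z)\}>0 .$$

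Then $g^2=\langle e^{X_+}\rangle$, $f^2=\langle e^{-X_-}\rangle$ and $\int\langle X_\pm\rangle\,dz=2\Delta$. Therefore

$$\mathcal E[S]-\mathcal E[D]=\int\langle e^{X_+}-1-X_+\rangle\,dz-\int\langle e^{-X_-}-1+X_-\rangle\,dz>\frac12\int\langle X_+^2-X_-^2\rangle\,dz .$$

For fixed $s,s'$, the functions $X_\pm$ are the convolutions of $\omega$ with a real kernel and with its reflection. By Plancherel's theorem they have the same $L^2$ norm, so the last integral vanishes. The second assertion in (ii) follows because $\mathcal E$ is conserved, has nonnegative density, and is lower semicontinuous under locally uniform convergence.

For (iii), part (i), (2.3) and (2.11) give $\mathcal E[D]<\int(V_S-1)\,dz+4\Delta<4\Delta$. If $D_m$ is the supremum of $D$ at a given time, then

$$\mathcal E[D]\ge4\int\big|(D^{1/2}+D^{-1/2})_z\big|\,dz\ge8\,(D_m^{1/2}-2).$$

This proves the bound.

Finally, $V_S<1$ implies $|S'/S|\le1$, so $0<\omega<1+S'/S\le2$. Integrating the Riccati equation for $\omega$ gives $\int\omega(2-\omega)\,dz=\int(1-V_S)\,dz$. Hence

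$$\Delta\le\int\omega(2-\omega)\,dz+\int\omega\,\frac{S'}{S}\,dz\le\frac{2}{c_{\rm lead}}\int\ln S\,dz+2\ln S(0).$$

By Lemma 1, this is $O(c_{\rm lead})=O(\ln a_{\rm lead})$. ∎

LHE measured amplitude changes of order $10^{-3}$. In the present limit, the entire elevation of the leading wave has disappeared when the trailing wave moves away. The depression may subsequently develop oscillations, but by (ii) and (iii) these cannot restore the original wave.

## 4. Summary and conclusions

The overtaking problem for the conduit equation has an explicit solution when the trailing wave is very large. The potential of any localized disturbance is transformed by

$$V\mapsto V+4(1+\psi'/\psi),$$

with error $O(\ln c/c)$. For a leading solitary wave, the interaction is truncated mixed if $\omega_*<1$ and truncated bimodal if $\omega_*>1$. In both cases the wave emerges as a depression. Reduction to KdV at small amplitude therefore does not make Lax's categories universal, and conduit solitary waves do not behave as physical solitons at all amplitude ratios.

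The results have definite limits. Since $c\approx2\ln a_{\rm trail}$, convergence in amplitude is slow, and we have not estimated the amplitude at which the new behaviour begins. The theorems concern equation (2.1); realizing this regime in a fluid would require a much greater viscosity contrast than in the experiments of LHE. The solution is approximated on arbitrary but bounded time intervals, and the hump count is not resolved within the short transition windows of Theorem 2.

Two questions remain open. One is whether $\omega_*-1$ changes sign only once as $a_{\rm lead}$ increases. The other is the classification when both amplitudes grow together.
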